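\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Projective and infinite dimensional characters]
{Projective and infinite dimensional characters of basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ideal of projective characters in the Grothendieck ring of every basic classical Lie superalgebra, answering a question of Sergeev and Veselov. The conditions defining it are dual to invariance under the super Weyl groupoid. The same method describes the supercharacters of category $\OO$ and, up to the order of the Weyl group, those of Harish-Chandra modules and other infinite dimensional representations.
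\end{abstract}

\tableofcontents

\section{Introduction}

Weyl's theory describes the characters of a complex semisimple Lie algebra in two ways. Let $P$ be the weight lattice, $W$ the Weyl group and $D_0$ the Weyl denominator.

{\it The virtual characters of finite dimensional modules are exactly the $W$-invariant elements of $\Z[P]$. They are also exactly the averages $\sum_{w\in W}w(b/D_0)$ with $b\in\Z[P]$.}

For a basic classical Lie superalgebra $\g$ complete reducibility fails, and the two descriptions lead to different objects. Sergeev and Veselov \cite{SV} generalized the first one: the Grothendieck ring $K(\g)$ consists of the invariants of the super Weyl groupoid. They ended their paper by asking for the structure, as a $K(\g)$-module, of the ideal $P(\g)$ spanned by the projective modules. We show that this ideal is what the second description becomes. We also extend their theorem to infinite dimensional representations.

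Let $\g=\g_0\oplus\g_1$ be a basic classical Lie superalgebra \cite{Kac} or $\mathfrak{gl}(m,n)$. Let $\h$ be a Cartan subalgebra, $R=R_0\cup R_1$ the root system, and $W_0$, $P_0$ the Weyl group and the weight group of $\g_0$. Put $m_\alpha=\dim\g_\alpha$. This number is $1$ except for the isotropic roots of $A(1,1)$, where it is $2$. Grothendieck groups are taken modulo the relation $[\Pi M]=-[M]$. Finite dimensional modules are assumed to be semisimple over $\h$. This does not change $K(\g)$, and it ensures that there are enough projectives.

Let $\partial_\alpha e^\mu=(\mu,\alpha)e^\mu$. For $b=\sum b(\mu)e^\mu$ denote by $b_\alpha$ the sum of the terms with $(\mu,\alpha)=0$. The theorem of \cite{SV} identifies $K(\g)$ with the ring of $f\in\Z[P_0]^{W_0}$ such that, for all isotropic roots $\alpha$,
\begin{equation}\label{sv}
\partial_\alpha f\in(e^\alpha-1)^{m_\alpha},\quad\text{or equivalently}\quad f-f_\alpha\in(e^\alpha-1)^{m_\alpha}.
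\end{equation}
We impose the complementary condition and define
$$
\Omega=\{b\in\Z[\h^*]:\ b_\alpha\in(e^\alpha-1)^{m_\alpha}\ \text{for all isotropic roots }\alpha\}.
$$
For $m_\alpha=1$ this says that the coefficients of $b$ add up to zero along every orbit of the shift $\mu\mapsto\mu+\alpha$ on the hyperplane $(\mu,\alpha)=0$. Together with $W_0$, these shifts generate the super Weyl groupoid. Choose positive roots and put
$$
D_i=\prod_{\alpha\in R_i^+}(e^{\alpha/2}-e^{-\alpha/2})^{m_\alpha},\quad
\rho_i=\frac12\sum_{\alpha\in R_i^+}m_\alpha\alpha,\quad D=\frac{D_1}{D_0},\quad\rho=\rho_0-\rho_1 .
$$
Let $\Omega_0\subset\Omega$ consist of the elements supported on $\rho+P_0$, and let $\Tr f=\sum_{w\in W_0}wf$.

\medskip
{\bf Theorem 1.} {\it The supercharacter map identifies $P(\g)$ with $\Tr(D\,\Omega_0)$. The map $b\mapsto\Tr(Db)$ is an epimorphism of $K(\g)$-modules $\Omega_0\to P(\g)$.}
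\medskip

The averaging cannot be replaced by invariance. The invariants in $D\Omega_0$ form the ideal
$$
I(\g)=\{f\in\Z[P_0]^{W_0}:\ f\in(e^\alpha-1)^{m_\alpha},\ f_\alpha\in(e^\alpha-1)^{2m_\alpha}\ \text{for all isotropic }\alpha\},
$$
and $I(\g)/P(\g)$ is the torsion subgroup of $K(\g)/P(\g)$, the Grothendieck group of the stable category. We show that it vanishes for $\mathfrak{gl}(m,n)$, while for $B(m,n)$ it has exponent $2^{\min(m,n)}$.

Theorem 1 is deduced from a statement about category $\OO$, where no averaging is needed. Let $J(\OO)$ be the group of fractions $f=N/D_0$, $N\in\Z[\h^*]$, such that
\begin{itemize}
\item $D_0^2\,\partial_\alpha f\in(e^\alpha-1)^{m_\alpha}$ in $\C[\h^*]$ for every isotropic root $\alpha$;
\item $N\in(e^\alpha-1)$ for every non-isotropic odd root $\alpha$.
\end{itemize}

\medskip
{\bf Theorem 2.} {\it The supercharacter map identifies the Grothendieck group of category $\OO$ with $J(\OO)$, and the Grothendieck group of its projective modules with $D\,\Omega$.}
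\medskip

The group $J(\OO)$ also governs representations which have no highest weight. Let $\mathcal C$ be a category of $\g_0$-modules of finite length, closed under subquotients and tensoring with finite dimensional modules. The Harish-Chandra modules of a real form are the main example. In section 7 we attach to each $v\in K(\mathcal C)$ a family of fractions $\ch_{V,\lambda}(v)$, which for finite dimensional modules reduce to the usual character.

\medskip
{\bf Theorem 3.} {\it If $v\in K(\mathcal C)$ is the supercharacter of a virtual $\g$-module, then all $\ch_{V,\lambda}(v)$ belong to $J(\OO)$. Conversely, if they all belong to $J(\OO)$, then $|W_0|\,v$ is the supercharacter of a virtual $\g$-module.}
\medskip

The characters of the individual finite dimensional projective modules have been found type by type, by Brundan \cite{Br1}, Gruson and Serganova \cite{GS}, Germoni \cite{Ge} and Martirosyan \cite{Mar}. The closest earlier result is due to Hoyt, Penkov and Serganova \cite{HPS}. For $\mathfrak{gl}(m,n)$ and integral weights they identified the complex span of the projective classes in $\OO$ with the socle of a tensor $\mathfrak{sl}(\infty)$-module. This is a form of the second half of Theorem 2 in that case. For $GL(m,n)$ a constant term formula for the pairing between $P(\g)$ and $K(\g)$ was given by Sergeev \cite{Se}. Hoyt and Reif \cite{HR} described a different ideal, the kernel of the Duflo--Serganova homomorphism, and Gorelik \cite{Go} gave another proof of the theorem of \cite{SV}.

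Our proofs treat all types at once and use no formula for irreducible supercharacters. We pair $\Omega$ with $J(\OO)$ by expanding $f/D$ in a series, and show that the result does not depend on the direction of the expansion. Such wall crossing is familiar from the theory of vector partition functions \cite{DPV}. The main step is that irreducible and projective characters split into pieces of bounded size, each of which satisfies the defining conditions on its own. Every piece can then be treated with the direction which suits it.

\section{Supercharacters in category $\OO$}

We need three properties of the roots, which can be read from Kac's list. Two odd roots are proportional only if they are equal or opposite. No even root is proportional to an isotropic root. Twice a non-isotropic odd root is an even root.

The positive roots are defined by a real linear function $\gamma_0$ on $\h^*$ which does not vanish on $R$. Let $Q$ be the lattice generated by $R$. Fix a $W_0$-invariant Euclidean norm on the real vector space $\h^*$ and put
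$$
C=\frac12\sum_{\alpha\in R_1^+}m_\alpha|\alpha| .
$$
Define signs $\eta(w)$ by $wD=\eta(w)D$.

Let $\OO_0$ be the BGG category of $\g_0$ (see \cite{Hum}). Its Verma module $M_0(\mu)$ has highest weight $\mu-\rho_0$, character $e^\mu/D_0$ and infinitesimal character $W_0\mu$. The category $\OO$ consists of the $\Z_2$-graded $\g$-modules whose restriction belongs to $\OO_0$. Thus for $M\in\OO$ we have $\sch M=N_M/D_0$ with $N_M\in\Z[\h^*]$. We call $N_M$ the {\it numerator}.

The following facts are standard \cite{Br2,Maz}. Let $M(\mu)$ be the Verma module with an even highest vector of weight $\mu-\rho$, so that $\sch M(\mu)=De^\mu$. Let $L(\mu)$ be its simple quotient. The supercharacters of the $L(\mu)$ are linearly independent, and we identify the Grothendieck group $K(\OO)$ with their span. We write $[f:L(\lambda)]$ for the coordinates in this basis. The projective cover $P(\lambda)$ of $L(\lambda)$ is a summand of a module induced from a projective module in $\OO_0$. By BGG reciprocity
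\begin{equation}\label{bgg}
\sch P(\lambda)=D\,p_\lambda,\qquad p_\lambda=\sum_\mu[M(\mu):L(\lambda)]\,e^\mu\in\Z[\h^*].
\end{equation}

\begin{lemma}\label{bound}
The support of $N_{L(\lambda)}$ lies within distance $C$ of $W_0\lambda$. If $L(\lambda)$ or $\Pi L(\lambda)$ is a subquotient of a module whose $\g_0$-infinitesimal characters lie within distance $C$ of $W_0\mu$, then $\mu$ lies within distance $2C$ of $W_0\lambda$. In particular, the support of $p_\lambda$ lies within distance $2C$ of $W_0\lambda$.
\end{lemma}

\begin{proof}
As a $\g_0$-module, $M(\lambda)$ is filtered by modules $M_0(\nu)$ with $|\nu-\lambda|\le C$. The numerator of any subquotient of $M_0(\nu)$ is supported on $W_0\nu$. This gives the first claim. The highest vector of $L(\lambda)$ has infinitesimal character $W_0(\lambda+\rho_1)$, and $|\rho_1|\le C$. This gives the other two.
\end{proof}

\begin{lemma}\label{twist}
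Let $M\in\OO$ and $w\in W_0$. Then the fraction $w(\sch M)$ is an integer combination of supercharacters of modules in $\OO$ whose $\g_0$-infinitesimal characters occur among those of $M$.
\end{lemma}

\begin{proof}
We use twisting functors (see \cite[Section 5]{CM}). It is enough to take for $w$ the reflection $s$ in a simple root $\beta$ of $\g_0$. Let $0\ne y\in\g_{-\beta}$. Take the cokernel and the kernel of the localization map $M\to M[y^{-1}]$, and twist them by an inner automorphism representing $s$. The construction commutes with restriction to $\g_0$, and it preserves category $\OO$ and infinitesimal characters. Localization is exact, so the difference of the two classes is additive in $M$. For $M_0(\mu)$ the kernel is zero and the twisted cokernel has character $e^{s\mu}/D_0$. Hence for any $M$ the difference has supercharacter $s(N_M)/D_0=-s(\sch M)$.
\end{proof}

\section{The pairing between $\Omega$ and $J(\OO)$}

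Let $f=N/D_0$ with $N\in\Z[\h^*]$, and let $\gamma$ be a real linear function on $\h^*$ which does not vanish on $R_1$. Denote by $F^\gamma$ the expansion of $F=f/D=N/D_1$ in powers of the $e^{-\beta}$ with $\beta\in R_1$, $\gamma(\beta)>0$. It has integer coefficients, and $\gamma$ does not exceed on its support the maximum of $\gamma$ on the support of $N$. For $b\in\Z[\h^*]$ put
$$
\langle b,f\rangle_\gamma=\sum_\mu b(\mu)F^\gamma(\mu).
$$
The coefficients of $F^{\gamma_0}$ express $f$ as a series in the supercharacters of Verma modules. Together with (\ref{bgg}) this gives
\begin{equation}\label{dual}
\langle b,\sch M(\mu)\rangle_{\gamma_0}=b(\mu),\qquad
\langle p_\lambda,f\rangle_{\gamma_0}=[f:L(\lambda)]\quad\text{for } f\in K(\OO).
\end{equation}

Fix an odd root $\alpha$, and put $m=m_\alpha$ and $D_1^\alpha=D_1/(e^{\alpha/2}-e^{-\alpha/2})^m$. An {\it $\alpha$-string} is a set $\mu+\Z\alpha$. We call it {\it atypical} if $(\alpha,\alpha)=(\mu,\alpha)=0$. A {\it wall function} for $\alpha$ is a real linear function $\gamma$ which vanishes on $\alpha$ and on no root non-proportional to $\alpha$.

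Given a wall function, consider the ring $\mathcal R_\gamma$ of complex series supported on finitely many sets of the form $\nu-\sum_{\gamma(\beta)>0}\Z_{\ge0}\beta$, where $\beta$ runs over roots. Such a series has finitely many terms on each $\alpha$-string. So divisibility by $(e^\alpha-1)^m$ is tested string by string, and for elements of $\Z[\h^*]$ it has the usual meaning. The element $D_1^\alpha$ is invertible in $\mathcal R_\gamma$. If $\alpha$ is isotropic, so is $D_0$.

\begin{lemma}\label{u}
Let $\alpha$ be isotropic and $u_\alpha=D_1^\alpha/D_0$.

1) We have $\partial_\alpha u_\alpha\in(e^\alpha-1)^m\mathcal R_\gamma$.

2) If $(\mu,\alpha)=0$, then $e^\mu u_\alpha\in K(\OO)$. Moreover, $[e^\mu u_\alpha:L(\lambda)]=0$ unless $\mu$ lies within distance $2C$ of $W_0\lambda$.
\end{lemma}

\begin{proof}
The function $\gamma$ gives a decomposition $\g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ with $\mathfrak l=\h\oplus\g_\alpha\oplus\g_{-\alpha}$. The space $[\g_\alpha,\g_{-\alpha}]$ is spanned by the element of $\h$ dual to $\alpha$. Let $2\rho_{\mathfrak u}$ be the supertrace of $\h$ on $\mathfrak u$. Since $\mathfrak u$ is an $\mathfrak l$-module, $(\rho_{\mathfrak u},\alpha)=0$. By the Poincar\'e--Birkhoff--Witt theorem
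$$
\sch U(\mathfrak u^-)=\pm e^{\rho_{\mathfrak u}}u_\alpha .
$$
The $\gamma$-homogeneous components of $U(\mathfrak u^-)$ are finite dimensional $\mathfrak l$-modules. Their supercharacters satisfy (\ref{sv}) for the root $\alpha$ by \cite[Propositions 4.3 and 8.2]{SV}. This proves 1).

Suppose that $\gamma$ is positive on $R_0^+$. The weight $\mu-\rho_{\mathfrak u}$ defines a one-dimensional $\mathfrak l$-module. Inducing it from $\mathfrak l\oplus\mathfrak u$ to $\g$, we get a module in $\OO$ with supercharacter $\pm e^\mu u_\alpha$. Over $\g_0$ it is filtered by modules $M_0(\nu)$ with $|\nu-\mu|\le C$.

In general, choose $w\in W_0$ such that $w\gamma$ is positive on $R_0^+$. Apply this construction to $w\alpha$ and $w\mu$, and then apply Lemma \ref{twist} to $w^{-1}$. Claim 2) follows from Lemma \ref{bound}.
\end{proof}

Let $\gamma_+$ and $\gamma_-$ be close to a wall function for $\alpha$ and lie on opposite sides of the wall. We call $F^{\gamma_+}-F^{\gamma_-}$ the {\it jump} of $F$ at this wall. It is annihilated by $(e^\alpha-1)^m$, so on each $\alpha$-string its coefficients form a polynomial function.

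\begin{lemma}\label{jump}
The fraction $f$ belongs to $J(\OO)$ if and only if, for every odd root $\alpha$, the jumps of $F$ at the walls for $\alpha$ are supported on atypical $\alpha$-strings.
\end{lemma}

\begin{proof}
Put $G=N/D_1^\alpha\in\mathcal R_\gamma$. On a given $\alpha$-string the two series $F^{\gamma_\pm}$ are the two expansions of $G/(e^{\alpha/2}-e^{-\alpha/2})^m$. They agree exactly when the restriction of $G$ to the corresponding string is divisible by $(e^\alpha-1)^m$.

If $\alpha$ is non-isotropic, there are no atypical strings, and the condition says that $e^\alpha-1$ divides $N$.

If $\alpha$ is isotropic, then $\partial_\alpha$ acts on the string $\mu+\Z\alpha$ by the scalar $(\mu,\alpha)$. So the condition says that $(e^\alpha-1)^m$ divides $\partial_\alpha G$. Now $f=Gu_\alpha$, and $\partial_\alpha f\equiv u_\alpha\partial_\alpha G$ modulo $(e^\alpha-1)^m$ by Lemma \ref{u}. Since $u_\alpha$ and $D_0$ are invertible, this is the condition in the definition of $J(\OO)$.
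\end{proof}

\begin{proposition}\label{pair}
Let $b\in\Omega$ and $f=N/D_0\in J(\OO)$. Then $\langle b,f\rangle_\gamma$ does not depend on $\gamma$. It is zero if the convex hulls of the supports of $b$ and $N$ are disjoint.
\end{proposition}

\begin{proof}
Any two admissible functions $\gamma$ can be joined by a path which crosses the hyperplanes $\gamma(\alpha)=0$, $\alpha\in R_1$, only at wall functions. At such a crossing the jump is supported on atypical $\alpha$-strings and is annihilated by $(e^{-\alpha}-1)^m$. On these strings $b$ is divisible by $(e^\alpha-1)^m$. Hence $b$ pairs to zero with the jump.

If the convex hulls are disjoint, choose $\gamma$ whose values on the support of $b$ are all greater than its values on the support of $N$. Then the support of $F^\gamma$ does not meet that of $b$.
\end{proof}

From now on we drop the subscript $\gamma$ for such pairs. The groups $\Omega$ and $J(\OO)$ are stable under $W_0$, and the proposition implies
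\begin{equation}\label{equiv}
\langle wb,wf\rangle=\eta(w)\langle b,f\rangle .
\end{equation}

Let $\Delta$ be the Laplace operator, $\Delta e^\mu=(\mu,\mu)e^\mu$.

\begin{proposition}\label{laplace}
If $F=N/D_1$ satisfies $\Delta F=cF$ for some $c\in\C$, then $N/D_0\in J(\OO)$. This equation holds for $N=N_{L(\lambda)}$ with $c=(\lambda,\lambda)$. In particular $K(\OO)\subset J(\OO)$.
\end{proposition}

\begin{proof}
Each expansion map is injective and commutes with $\Delta$. So all the series $F^\gamma$, and all the jumps, are supported on the quadric $(\mu,\mu)=c$. If a jump is non-zero on the string $\mu+\Z\alpha$, then it is non-zero at infinitely many of its points. The whole string then lies on the quadric, which means that $(\alpha,\alpha)=(\mu,\alpha)=0$. Now apply Lemma \ref{jump}.

The Casimir element acts on $M(\mu)$ by $(\mu,\mu)-(\rho,\rho)$. Hence, as in the usual proof of the Weyl--Kac formula, only the $M(\mu)$ with $(\mu,\mu)=(\lambda,\lambda)$ occur in the expansion of $\sch L(\lambda)$. This proves the equation for $F^{\gamma_0}$, and therefore for $F$.
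\end{proof}

\section{Locality of irreducible and projective characters}

Join two points of the orbit $W_0\lambda$ if their distance is at most $10C$, and call the connected components of this graph {\it clusters}. The closed $3C$-neighbourhoods of different clusters are disjoint. So an element of $\C[\h^*]$ supported within distance $3C$ of $W_0\lambda$ is uniquely a sum of {\it pieces}, one for each cluster. Every piece is supported in a ball of radius
$$
r_0=(10|W_0|+3)\,C
$$
whose centre has norm $|\lambda|$. Note that $r_0$ does not depend on $\lambda$. By Lemma \ref{bound} this decomposition applies to $N_{L(\lambda)}$ and to $p_\lambda$.

\begin{proposition}\label{locL}
For every piece $N$ of $N_{L(\lambda)}$ we have $N/D_0\in J(\OO)$.
\end{proposition}

\begin{proof}
Consider the linear operator
$$
A(N)=D_1^3\,\bigl(\Delta-(\lambda,\lambda)\bigr)(N/D_1).
$$
By the Leibniz rule it is a differential operator whose coefficients are quadratic in $D_1$ and its derivatives. So it preserves $\C[\h^*]$ and moves supports by at most $2C$. The support of $N_{L(\lambda)}$ lies within distance $C$ of $W_0\lambda$, hence the images of different pieces have disjoint supports. Their sum is zero by Proposition \ref{laplace}, so each of them is zero. The same proposition now gives the claim.
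\end{proof}

\begin{proposition}\label{locP}
Every piece of $p_\lambda$ belongs to $\Omega$. In particular $p_\lambda\in\Omega$.
\end{proposition}

\begin{proof}
Let $\alpha$ be isotropic and $m=m_\alp$ be its multiplicity. Up to a sign independent of $\nu$,
$$
\sch M(\nu)=(e^{\alpha/2}-e^{-\alpha/2})^m\,e^\nu u_\alpha .
$$
If $(\nu,\alpha)=0$, then after opening the brackets every term on the right belongs to $K(\OO)$, by Lemma \ref{u}. Substituting in (\ref{bgg}) we obtain
$$
(p_\lambda)_\alpha=\pm(e^{\alpha/2}-e^{-\alpha/2})^m\,q,\qquad
q=\sum_{(\mu,\alpha)=0}[e^\mu u_\alpha:L(\lambda)]\,e^\mu .
$$
By the same lemma $q$ is supported within distance $2C$ of $W_0\lambda$. It is also supported on one coset of $Q$, so the sum is finite. Multiplication by $(e^{\alpha/2}-e^{-\alpha/2})^m$ moves supports by at most $C$, and thus takes the pieces of $q$ to the pieces of $(p_\lambda)_\alpha$. Each of the latter is therefore divisible by $(e^\alpha-1)^m$.
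\end{proof}

\section{Proof of Theorems 1 and 2}

\begin{proof}[Proof of Theorem 2]
By (\ref{dual}) the elements $p_\lambda$ are linearly independent, and by Proposition \ref{locP} they lie in $\Omega$. Let $b\in\Omega$ and put $c_\lambda=\langle b,\sch L(\lambda)\rangle$.

Suppose that $b$ is supported in the ball of radius $r$ about the origin. If $|\lambda|>r+r_0$, then every piece of $N_{L(\lambda)}$ is supported in a ball disjoint from this one. By Propositions \ref{locL} and \ref{pair} each piece contributes zero to $c_\lambda$. Also $c_\lambda=0$ outside the finitely many cosets of $Q$ which meet the support of $b$. So only finitely many $c_\lambda$ are non-zero. By (\ref{bgg}) and (\ref{dual}) the coefficient of $e^\mu$ in $\sum c_\lambda p_\lambda$ equals
$$
\sum_\lambda[M(\mu):L(\lambda)]\,\langle b,\sch L(\lambda)\rangle=\langle b,\sch M(\mu)\rangle=b(\mu).
$$
Thus
\begin{equation}\label{expand}
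b=\sum_\lambda\langle b,\sch L(\lambda)\rangle\,p_\lambda ,
\end{equation}
and the $p_\lambda$ form a basis of $\Omega$.

We know that $K(\OO)\subset J(\OO)$. Let $f\in J(\OO)$ and $n_\lambda=\langle p_\lambda,f\rangle$. The same argument, with Proposition \ref{locP} in place of Proposition \ref{locL}, shows that only finitely many $n_\lambda$ are non-zero. By (\ref{dual}) the element $f'=f-\sum n_\lambda\sch L(\lambda)$ pairs to zero with every $p_\lambda$.

Suppose that $f'\ne0$. Choose $\mu$ in the support of the $\gamma_0$-expansion of $f'/D$ with $\gamma_0(\mu)$ maximal. The element $p_\mu-e^\mu$ involves only weights $\nu$ with $\gamma_0(\nu)>\gamma_0(\mu)$. Hence $\langle p_\mu,f'\rangle\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For $M\in\OO_0$ let $\Gamma M$ be its largest finite dimensional quotient. The functor $\Gamma$ commutes with tensoring by finite dimensional modules. So for $M\in\OO$ the action map $\g\otimes M\to M$ descends to $\Gamma M$, and $\Gamma$ is left adjoint to the inclusion of finite dimensional $\g$-modules into $\OO$. It follows that $\Gamma P(\lambda)$ is the finite dimensional projective cover of $L(\lambda)$ if $\dim L(\lambda)<\infty$, and is zero otherwise.

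Let $X\in\OO_0$ be projective, with character $N/D_0$ and $N$ supported on $\rho_0+P_0$. Let $V$ be the simple finite dimensional $\g_0$-module with highest weight $\nu-\rho_0$. By BGG reciprocity and Weyl's formula, the multiplicity of $V$ in the semisimple module $\Gamma X$ is
$$
\dim\Hom_{\g_0}(X,V)=\sum_{w\in W_0}\det(w)\,N(w\nu).
$$
Therefore $\ch\Gamma X=\Tr(N/D_0)$. The restriction of $P(\lambda)$ to $\g_0$ is projective, so for $\lambda\in\rho+P_0$ we get $\sch\Gamma P(\lambda)=\Tr(Dp_\lambda)$.

The $p_\lambda$ with $\lambda\in\rho+P_0$ form a basis of $\Omega_0$. By (\ref{expand}), for $b\in\Omega_0$,
\begin{equation}\label{trace}
\Tr(Db)=\sum_{\dim L(\lambda)<\infty}\langle b,\sch L(\lambda)\rangle\,\sch\Gamma P(\lambda).
\end{equation}
Hence the projective supercharacters span $\Tr(D\Omega_0)$.

Further, $\Tr(Db)/D=\sum_w\eta(w)\,wb\in\Omega$. By (\ref{equiv}), for $x\in K(\g)$,
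\begin{equation}\label{form}
\langle\Tr(Db)/D,\,x\rangle=|W_0|\,\langle b,x\rangle .
\end{equation}
Taking $b=p_\lambda$ and using (\ref{dual}), we see that the supercharacters of the indecomposable projectives are linearly independent.

Finally, (\ref{sv}) gives $(xb)_\alpha\equiv x_\alpha b_\alpha$ modulo $(e^\alpha-1)^{m_\alpha}$. So $\Omega_0$ is a $K(\g)$-module, and $b\mapsto\Tr(Db)$ is $K(\g)$-linear because $x$ is $W_0$-invariant.
\end{proof}

\section{Explicit description of the ideal $P(\g)$}

Formulas (\ref{trace}) and (\ref{form}) show that the pairing $|W_0|^{-1}\langle f/D,x\rangle$ identifies $P(\g)$ with the group of linear functions $K(\g)\to\Z$ vanishing on almost all irreducible modules. Multiplication by the class of a module is adjoint to multiplication by the class of its dual. We now compare $P(\g)$ with the ideal $I(\g)$ from the Introduction.

\begin{thm}\label{I}
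We have $I(\g)=(D\Omega_0)^{W_0}$ and
$$
|W_0|\,I(\g)\subset P(\g)\subset I(\g)\subset K(\g).
$$
The torsion subgroup of $K(\g)/P(\g)$ is $I(\g)/P(\g)$, that is, the Tate cohomology group $\widehat H^0(W_0,D\Omega_0)$.
\end{thm}

\begin{proof}
Let $a$ be supported on $\rho+P_0$, with $Da$ invariant. Then $D_1a$ is alternating and supported on $\rho_0+P_0$, so $Da\in\Z[P_0]^{W_0}$.

Now let $f\in\Z[P_0]^{W_0}$ and $a=f/D$. The non-isotropic factors of $D_1$ divide $D_0$. If $\beta$ is not proportional to $\alpha$, then $e^\beta-1$ is not a zero divisor modulo $(e^\alpha-1)^{m_\alpha}$. Hence $a\in\Z[\h^*]$ if and only if $f\in(e^\alpha-1)^{m_\alpha}$ for all isotropic $\alpha$.

Assume this, and write $f=(e^{\alpha/2}-e^{-\alpha/2})^{m_\alpha}g$, so that $g=au_\alpha$. By Lemma \ref{u}, modulo $(e^\alpha-1)^{m_\alpha}$ both $u_\alpha$ and its inverse are supported on atypical $\alpha$-strings. So $a_\alpha$ is divisible by $(e^\alpha-1)^{m_\alpha}$ if and only if $g_\alpha$ is. This proves that $I(\g)=(D\Omega_0)^{W_0}$.

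The first two inclusions now follow from Theorem 1, and the last one from (\ref{sv}). If $f\in K(\g)$ and a non-zero multiple of $f$ lies in $I(\g)$, then $f\in I(\g)$ by the definition of $I(\g)$. This gives the claim about torsion.
\end{proof}

\begin{proposition}
If $\g$ is $\mathfrak{gl}(m,n)$, $A(m,n)$ with $m\ne n$, or $C(n)$, then $P(\g)=I(\g)$.
\end{proposition}

\begin{proof}
In these cases there is a $W_0$-invariant function $\gamma$ which does not vanish on $R_1$. Hence $D_1$ is invariant and $\eta=\det$. Let $f=Da\in I(\g)$, and let $F=\sch L/D$ for a finite dimensional simple module $L$. Both $a$ and $F^\gamma$ are alternating, so they are supported on free $W_0$-orbits. Therefore $\langle a,\sch L\rangle$ is divisible by $|W_0|$. Applying (\ref{trace}) to $\Tr(Da)=|W_0|f$, we get $f\in P(\g)$.
\end{proof}

The series $B(m,n)$ behaves quite differently. For $\mu\in\rho+P_0$ let $E(\mu)=\Tr(De^\mu)$ be the Euler supercharacter.

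\begin{proposition}\label{B}
Let $\g=B(m,n)$. Then $I(\g)$ is spanned by the $E(\mu)$ with $\mu$ regular for $W_0$. If such a weight $\mu$ is orthogonal to exactly $2r$ isotropic roots, then the class of $E(\mu)$ in $K(\g)/P(\g)$ has order $2^r$. In particular, $I(\g)/P(\g)$ has exponent $2^{\min(m,n)}$.
\end{proposition}

\begin{proof}
We use the standard basis $\varepsilon_i,\delta_j$. The sign $\eta$ equals $1$ on the reflections in the roots $2\delta_j$ and $-1$ on all other reflections. The $\delta$-coordinates of a weight in $\rho+P_0$ lie in $\frac12+\Z$. So a singular weight $\mu$ is fixed by a reflection with $\eta=-1$, and $E(\mu)=0$. It also follows that every element of $I(\g)$ is an integer combination of the $E(\mu)$ with $\mu$ regular. Those corresponding to different orbits are linearly independent.

Up to the action of $W_0$, a regular weight orthogonal to exactly $2r$ isotropic roots has the form
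$$
\mu=\mu'+\sum_{i=1}^rc_i\beta_i,\qquad\beta_i=\varepsilon_i-\delta_i,\quad c_i\in\tfrac12+\Z_{\ge0},
$$
where $\mu'$ involves only the remaining basis vectors. Consider
$$
b=e^{\mu'}\prod_{i=1}^r(e^{c_i\beta_i}-e^{-c_i\beta_i}).
$$
The only isotropic roots orthogonal to a weight of $b$ are the $\pm\beta_i$, so $b\in\Omega_0$. Changing the signs of both $\varepsilon_i$ and $\delta_i$ has $\eta=-1$. Hence $2^rE(\mu)=\Tr(Db)\in P(\g)$, and consequently $E(\mu)\in I(\g)$.

For the lower bound let $Y=\mu'+\sum_i(\frac12+\Z)\beta_i$. Let $H\subset W_0$ be the group of simultaneous signed permutations of $\varepsilon_1,\dots,\varepsilon_r$ and $\delta_1,\dots,\delta_r$. Let $h_i$ be the function on $Y$ equal to $1$ where the coefficient of $\beta_i$ is positive and to $0$ elsewhere. Extend $\sigma=\prod_i(2h_i-1)$ by zero outside $Y$. Then $h\sigma=\eta(h)\sigma$ for $h\in H$, so we may define
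$$
\varphi=\sum_{w\in W_0/H}\eta(w)\,w\sigma .
$$
This function satisfies $w\varphi=\eta(w)\varphi$. Therefore $\sum_\nu b(\nu)\varphi(\nu)$, for $b$ supported on $\rho+P_0$, depends only on $\Tr(Db)$.

Since $\mu$ is regular, $w\mu\in Y$ only for $w\in H$. So the value of this linear function on $E(\mu)$ is $1$. On the other hand, $\sigma-2^r\prod_ih_i$ is a sum of functions on $Y$, each constant along some $\beta_i$. All $\beta_i$-strings in $Y$ are atypical, so these functions pair to zero with $\Omega$. By Theorem 1 the values on $P(\g)$ are divisible by $2^r$.
\end{proof}

{\bf Example.} Let $\g=\mathfrak{osp}(3,2)$ and let $V$ be its standard module. For $\mu=\frac12(\varepsilon-\delta)$ we have
$$
\pm E(\mu)=e^\varepsilon+e^{-\varepsilon}-e^\delta-e^{-\delta}=\sch V-1 .
$$
This is not a virtual projective supercharacter, but its double is.

\medskip
If there are no isotropic roots, then $P(\g)=K(\g)$. In all other cases we have the following.

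\begin{proposition}
If $\g$ has an isotropic root $\alpha$, then $P(\g)$ is not finitely generated as a $K(\g)$-module.
\end{proposition}

\begin{proof}
Call a number $(\nu,\alpha)$ a level of $f\in P(\g)$ if the sum of the coefficients of $f/D$ on the string $\nu+\Z\alpha$ is not zero. By (\ref{sv}), multiplication by an element of $K(\g)$ creates no new levels. So only finitely many levels occur in a finitely generated submodule.

Let $\mu\in\rho+P_0$ be orthogonal to no isotropic root. Then $e^\mu\in\Omega_0$ and $E(\mu)\in P(\g)$. For $w\neq w'$ the image of $w-w'$ is not contained in $\C\alpha$, since no even root is proportional to $\alpha$. Hence, for $\mu$ outside finitely many proper subspaces, the weights $w\mu$ lie on different $\alpha$-strings. In that case $(\mu,\alpha)$ is a level of $E(\mu)$. As $\rho+P_0$ is Zariski dense, we obtain infinitely many levels.
\end{proof}

\section{Infinite dimensional representations}

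Let $\mathcal C$ be a full subcategory of $\g_0$-modules of finite length. We assume that it is closed under finite direct sums, subquotients, and tensor products with finite dimensional $\h$-semisimple modules $E$ whose weights lie in $Q$. The supercharacter of a $\g$-module $M$ with restriction in $\mathcal C$ is $\sch M=[M_0]-[M_1]\in K(\mathcal C)$.

We shall transfer Theorem 2 to $\mathcal C$ by means of projective functors, the direct summands of the functors $E\otimes-$. In the super setting these functors and the related bimodules were used in \cite{MM,CC}. Put $U=U(\g_0)$. Let $\lambda$ be regular and dominant, that is, $2(\lambda,\beta)/(\beta,\beta)\notin\Z_{\le0}$ for all $\beta\in R_0^+$. Every coset of $Q$ contains such a weight. Let $\mathfrak m$ be the corresponding maximal ideal of the centre of $U$. We need the following results of Bernstein and Gelfand \cite[Sections 3 and 5]{BG}.

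\smallskip
(B1) The map $\theta\mapsto\theta M_0(\lambda)$ is a bijection between the isomorphism classes of projective functors with source $W_0\lambda$ and those of projective modules in $\OO_0$ with numerator supported on $\lambda+Q$. Each $\theta$ has a two-sided adjoint projective functor $\theta^*$. In the basis $[M_0(\mu)]$ of $K(\OO_0)$ the operator $\theta$ commutes with $W_0$, and $\theta^*$ is its transpose. A virtual projective functor is determined by its action on $K(\OO_0)$.

(B2) The functor $-\otimes_UM_0(\lambda)$ is an equivalence from the category of Harish-Chandra bimodules $B$ with $B\mathfrak m=0$ and adjoint weights in $Q$ to the part of $\OO_0$ with numerators supported on $\lambda+Q$. Its inverse takes $X$ to the $\mathrm{ad}$-finite part of $\Hom_\C(M_0(\lambda),X)$. The projective bimodules are the $\theta(U/\mathfrak mU)$.

\smallskip
The category $\OO_0$ has finite global dimension. So for each $\mu\in\lambda+Q$ there is a unique virtual projective functor $\theta_\mu$ with $\theta_\mu[M_0(\lambda)]=[M_0(\mu)]$. It is the operator of coherent continuation from $\lambda$ to $\mu$. For a simple module $V\in\mathcal C$ with infinitesimal character $W_0\lambda$ and for $v\in K(\mathcal C)$ we define
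$$
\ch_{V,\lambda}(v)=\frac1{D_0}\sum_{\mu\in\lambda+Q}[\theta_\mu^*v:V]\,e^\mu .
$$
The sum is finite, because $v$ involves finitely many infinitesimal characters. By (B1),
\begin{equation}\label{theta}
\theta_\mu[M_0(w\lambda)]=[M_0(w\mu)],\qquad
\theta_\mu^*[M_0(\nu)]=\sum_{w:\,w\mu=\nu}[M_0(w\lambda)].
\end{equation}
In particular, if $V$ and $v$ are finite dimensional, then $\ch_{V,\lambda}(v)$ is the part of the ordinary character of $v$ supported on $\lambda-\rho_0+Q$.

\begin{proof}[Proof of Theorem 3]
Let $M$ be a $\g$-module with restriction in $\mathcal C$. Only finitely many indecomposable $\theta$ with source $W_0\lambda$ have $\theta^*M\ne0$. Choose $k$ such that $\mathfrak m^k$ annihilates all the modules $\theta^*M$. Consider the $(\g,\g_0)$-bimodules
$$
B_\theta=U(\g)\otimes_U\theta(U/\mathfrak m^kU).
$$
By adjunction $\Hom_\g(B_\theta,M)\cong\theta^*M$ as $\Z_2$-graded $\g_0$-modules, where we include homomorphisms of both parities.

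The functor $-\otimes_UM_0(\lambda)$ takes $B_\theta$ to the projective module $P_\theta=U(\g)\otimes_U\theta M_0(\lambda)$ in $\OO$. The spaces of homomorphisms between the $B_\theta$ are finite dimensional. The functor is surjective on them, by Frobenius reciprocity, (B2), and the projectivity of $\theta(U/\mathfrak m^kU)$ among Harish-Chandra bimodules annihilated by $\mathfrak m^k$ on the right. Its kernel consists of the maps with image in $B_{\theta}\mathfrak m$, and is thus nilpotent.

Consequently idempotents and isomorphisms lift. We get bimodules $B(\nu)$ corresponding to the summands $P(\nu)$ of the modules $P_\theta$, and each $B_\theta$ decomposes in the same way as $P_\theta$. Put $v_\nu=\sch\Hom_\g(B(\nu),M)\in K(\mathcal C)$. If $v_\nu\ne0$, then $B(\nu)$ is a summand of $B_\theta$ for an indecomposable $\theta$ with $\theta^*M\neq0$. So only finitely many $v_\nu$ are non-zero.

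The signed multiplicity of $P(\nu)$ in $P_\theta$ is the superdimension of $\Hom_{\g_0}(\theta M_0(\lambda),L(\nu))$. By BGG reciprocity this equals $\sum_\mu N(\mu)N_{L(\nu)}(\mu)$, where $N$ is the numerator of $\theta M_0(\lambda)$. By linearity in $\theta$ we conclude that $\theta_\mu^*\sch M=\sum_\nu N_{L(\nu)}(\mu)\,v_\nu$. Therefore
$$
\ch_{V,\lambda}(\sch M)=\sum_\nu[v_\nu:V]\,\sch L(\nu)\in J(\OO).
$$
This proves the first claim.

For the converse, let $V\in\mathcal C$ be simple with infinitesimal character $W_0\lambda$, and let $X\in\OO$ have numerator supported on $\lambda+Q$. We first show that
\begin{equation}\label{real}
\sum_\mu N_X(\mu)\,\theta_\mu[V]
\end{equation}
is the supercharacter of a virtual $\g$-module. Let $B$ be the $\mathrm{ad}\,\g_0$-finite part of $\Hom_\C(M_0(\lambda),X)$. It is a $(\g,\g_0)$-bimodule, so the spaces $\mathrm{Tor}_j^{U/\mathfrak mU}(B,V)$ are $\g$-modules.

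By (B2), a finite projective resolution of $X$ in $\OO_0$ gives a resolution of $B$ by bimodules $\theta^{(j)}(U/\mathfrak mU)$. Here the even and odd parts are resolved separately. These bimodules are projective as right $U/\mathfrak mU$-modules. So, over $\g_0$, the Tor modules are the homology of the finite complex $\theta^{(\bullet)}V$. They belong to $\mathcal C$, and the alternating sum of their supercharacters is (\ref{real}).

Now suppose that all $\ch_{V,\lambda}(v)$ belong to $J(\OO)$. By Theorem 2 they belong to $K(\OO)$. Applying the previous argument for each $V$ and summing, we see that $\sum_{\mu\in\lambda+Q}\theta_\mu\theta_\mu^*v$ is the supercharacter of a virtual $\g$-module.

Let $W'\subset W_0$ be the stabilizer of the coset $\lambda+Q$. By (\ref{theta}) the operator $\sum_\mu\theta_\mu\theta_\mu^*$ acts on $K(\OO_0)$ as $|W'|$ times the projection onto the infinitesimal characters which meet $\lambda+Q$. By (B1) the same holds on $K(\mathcal C)$. It remains to multiply by $|W_0|/|W'|$ and to sum over the $W_0$-orbits of cosets of $Q$.
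\end{proof}

\section{Concluding remarks}

The ring $K(\g)$ and its ideal $P(\g)$ are determined by the same data: the group $W_0$ and the shifts along isotropic roots. Elements of $K(\g)$ are invariant under both. Elements of $P(\g)$ are obtained by averaging over $W_0$, starting from coefficients which sum to zero along the shifts. Proposition \ref{B} shows that over $\Z$ the order of these two operations matters.

Our results have three limitations. Theorems 1 and 2 describe lattices, and do not single out their bases of indecomposable or irreducible characters. Theorem 3 describes the image of the supercharacter map only up to the factor $|W_0|$, and makes no claim about its kernel. It would be interesting to know whether this factor is needed for Harish-Chandra modules. Finally, the proof of Proposition \ref{locL} uses the Casimir element, so it does not apply as it stands to the queer and periplectic Lie superalgebras.

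\begin{thebibliography}{99}

\bibitem{BG} J.N. Bernstein, S.I. Gelfand, {\it Tensor products of finite and infinite dimensional representations of semisimple Lie algebras.} Compositio Math. {\bf 41} (1980), 245--285.

\bibitem{Br1} J. Brundan, {\it Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$.} J. Amer. Math. Soc. {\bf 16} (2003), 185--231.

\bibitem{Br2} J. Brundan, {\it Tilting modules for Lie superalgebras.} Comm. Algebra {\bf 32} (2004), 2251--2268.

\bibitem{CC} C.-W. Chen, K. Coulembier, {\it The primitive spectrum and category $\OO$ for the periplectic Lie superalgebra.} Canad. J. Math. {\bf 72} (2020).

\bibitem{CM} K. Coulembier, V. Mazorchuk, {\it Primitive ideals, twisting functors and star actions for classical Lie superalgebras.} J. Reine Angew. Math. {\bf 718} (2016), 207--253.

\bibitem{DPV} C. De Concini, C. Procesi, M. Vergne, {\it Vector partition functions and generalized Dahmen and Micchelli spaces.} Transform. Groups {\bf 15} (2010).

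\bibitem{Ge} J. Germoni, {\it Indecomposable representations of $\mathfrak{osp}(3,2)$, $D(2,1;\alpha)$ and $G(3)$.} Bol. Acad. Nac. Cienc. (C\'ordoba) {\bf 65} (2000).

\bibitem{Go} M. Gorelik, {\it On the character ring of a quasireductive Lie superalgebra.} arXiv:2203.04932.

\bibitem{GS} C. Gruson, V. Serganova, {\it Bernstein--Gelfand--Gelfand reciprocity and indecomposable projective modules for classical algebraic supergroups.} Mosc. Math. J. {\bf 13} (2013); arXiv:1111.6959.

\bibitem{HPS} C. Hoyt, I. Penkov, V. Serganova, {\it Integrable $\mathfrak{sl}(\infty)$-modules and category $\OO$ for $\mathfrak{gl}(m|n)$.} J. London Math. Soc. {\bf 99} (2019).

\bibitem{HR} C. Hoyt, S. Reif, {\it Grothendieck rings for Lie superalgebras and the Duflo--Serganova functor.} Algebra Number Theory {\bf 12} (2018); arXiv:1612.05815.

\bibitem{Hum} J.E. Humphreys, {\it Representations of semisimple Lie algebras in the BGG category $\OO$.} Amer. Math. Soc., 2008.

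\bibitem{Kac} V.G. Kac, {\it Lie superalgebras.} Adv. Math. {\bf 26} (1977), 8--96.

\bibitem{Mar} L. Martirosyan, {\it The representations of the exceptional Lie superalgebras $F(4)$ and $G(3)$.} J. Algebra {\bf 419} (2014).

\bibitem{Maz} V. Mazorchuk, {\it Parabolic category $\OO$ for classical Lie superalgebras.} In: Advances in Lie superalgebras, Springer, 2014.

\bibitem{MM} V. Mazorchuk, V. Miemietz, {\it Serre functors for Lie algebras and superalgebras.} Ann. Inst. Fourier {\bf 62} (2012).

\bibitem{Se} A.N. Sergeev, {\it Canonical bilinear form and Euler characters.} arXiv preprint.

\bibitem{SV} A.N. Sergeev, A.P. Veselov, {\it Grothendieck rings of basic classical Lie superalgebras.} Ann. of Math. {\bf 173} (2011), 663--703; arXiv:0704.2250.

\end{thebibliography}

\end{document}
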